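\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathscr O}
\newcommand{\MM}{\mathscr M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A universal long $\C^N$]{A universal long $\C^N$ and an embedding theorem for $\MM$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ we construct a long $\C^N$, $N=24n+26$, which contains every $n$-dimensional increasing union of Stein manifolds as a closed submanifold. Thus a complex manifold is an increasing union of Stein open subsets if and only if it embeds properly into a long $\C^N$. This gives an analogue of Remmert's embedding theorem for $\MM$-manifolds without compact analytic subsets of positive dimension. The proof rests on an Oka--Weil theorem, for maps into a suitable long $\C^N$, which holds on all pseudoconvex open sets, Runge or not.
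\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Remmert, Bishop and Narasimhan, Stein manifolds are exactly the closed complex submanifolds of Euclidean spaces, and the single space $\C^{2n+1}$ contains all those of dimension $n$. This class is not closed under increasing unions. Forn\ae ss~\cite{Fo76} found an increasing union of balls that is not holomorphically convex, and Forn\ae ss and Stout~\cite{FoSt77} an increasing union of polydiscs on which all holomorphic functions are constant. Kusakabe and Ohsawa~\cite{KuOh26} have recently shown that such a union can fail to be Stein even when holomorphic functions separate its points.

Euclidean space itself is no exception. A \textit{long $\C^N$} is a complex manifold that is the union of an increasing sequence of open subsets biholomorphic to $\C^N$. Wold~\cite{Wo10} constructed a long $\C^2$ that is not Stein, and Boc Thaler and Forstneri\v c~\cite{BTFo16} one without nonconstant holomorphic functions. They asked what can be said about the subvarieties of a non-Stein long $\C^N$ \cite[\S1, Problem (E)]{BTFo16}.

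Boudreaux and Shafikov~\cite{BoSh} introduced $\MM$-manifolds, which are defined like Stein manifolds with meromorphic functions in place of holomorphic ones, and proved that the example of~\cite{BTFo16} is an $\MM$-manifold. They asked for the counterpart of the embedding theorem, and suggested bimeromorphic equivalence to a closed submanifold of $\C^N$ \cite[\S3]{BoSh}. Bimeromorphic manifolds have the same holomorphic functions, so this very example calls for an ambient space other than $\C^N$.

We show that a long $\C^N$ serves this purpose. The principal result, Theorem~\ref{t.embed}, is that for each $n$ there is one long $\C^N$ into which every $n$-dimensional increasing union of Stein manifolds embeds properly. The converse being immediate, this identifies the manifolds that occur as closed submanifolds of long Euclidean spaces. In particular, an $\MM$-manifold occurs if and only if it has no compact analytic subsets of positive dimension.

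In Section~\ref{s.fb} we approximate arbitrary holomorphic maps on a pseudoconvex open set by inverses of Fatou--Bieberbach maps; this is the main step. In Section~\ref{s.ow} these maps are assembled into a long $\C^N$ for which the Oka--Weil theorem holds with no convexity assumption. The embedding theorem is proved in Section~\ref{s.embed}. The last section applies it to $\MM$-manifolds, and shows that in the absence of compact subvarieties meromorphic convexity alone implies the other axioms of an $\MM$-manifold, as well as the Oka--Weil theorem for meromorphic functions.

All manifolds are second countable and of pure dimension. Stein manifolds and pseudoconvex open sets are not assumed to be connected. We write $|\cdot|$ for the maximum norm, and for $q\le N$ we identify $\C^q$ with $\C^q\times\{0\}\subset\C^N$.

\section{Fatou--Bieberbach domains and pseudoconvex sets}\label{s.fb}

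Let $\varphi:\C^N\to\C^N$ be an injective holomorphic map. If $\varphi$ is a limit of automorphisms, then its image is Runge, and so $\varphi^{-1}$ is a limit of polynomial maps. Non-Runge embeddings of polydiscs go back to Wermer~\cite{We59}, and the first non-Runge Fatou--Bieberbach domain is due to Wold~\cite{Wo08}; see~\cite{HKR26} for recent extensions. The domains used in~\cite{Wo08,Wo10,BTFo16} are Runge in $\C^*\times\C^{N-1}$, so for them $\varphi^{-1}$ is still a limit of rational maps. The next theorem says that on a subspace of large codimension $\varphi^{-1}$ is subject to no restriction at all.

\begin{thm}\label{t.fb}
Let $q\ge1$ and $N=6q+7$. Let $U\subset\C^q$ be a pseudoconvex open set, $K\subset U$ a compact set, $e:U\to\C^N$ a holomorphic map, and $\varepsilon>0$. Then there is an injective holomorphic map $\varphi:\C^N\to\C^N$ such that
\[
K\subset\varphi(\C^N)\cap\C^q\subset U\qquad\text{and}\qquad\sup_K|\varphi^{-1}-e|<\varepsilon .
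\]
\end{thm}

We use the classical embedding theorem in the following form \cite{Bi61,Na60}; see also~\cite[\S2.4]{Fo17}.

\begin{result}[Remmert--Bishop--Narasimhan]
A Stein manifold $S$ of dimension $d$ admits a proper holomorphic map to $\C^{d+1}$. If $p\ge 2d+1$, then proper holomorphic embeddings are dense in $\OO(S,\C^p)$.
\end{result}

The proof of Theorem~\ref{t.fb} takes four lemmas. We embed $U$ as a closed submanifold, so that all its holomorphic functions become entire, and we return it to its original position by a locally biholomorphic entire map. Additional coordinates then pull the sheets of this map apart, far enough to make it injective on a narrow Fatou--Bieberbach domain.

\begin{lem}\label{l.local}
Let $U\subset\C^q$ be a pseudoconvex open set and $k=3q+2$. There are a proper holomorphic embedding $\iota:U\to\C^k$ and a locally biholomorphic map $\Psi:\C^k\to\C^k$ such that $\Psi(\iota(x))=(x,0)$ for all $x\in U$.
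\end{lem}

\begin{proof}
Put $m=q+1$, so that $k=q+2m$, and choose a proper holomorphic map $f:U\to\C^m$. Its graph $\Gamma$ is a closed submanifold of $\C^q_x\times\C^m_t$. Let $\mathscr I$ be the ideal sheaf of $\Gamma$. The map $t-f(x)$ is holomorphic near $\Gamma$, so it defines a global section of $(\OO/\mathscr I^2)^m$. By Cartan's Theorem~B this section lifts to an entire map $P:\C^{q+m}\to\C^m$. Writing $P_t$ for the Jacobian matrix of $P$ with respect to $t$, we have
\begin{equation}\label{e.P}
P=0\quad\text{and}\quad P_t=I\qquad\text{on }\Gamma .
\end{equation}

Introduce new variables $\sigma\in\C^m$ and set
\[
T(x,t,\sigma)=\big(x,\;P(x,t)+\diag(\sigma)\,t,\;\sigma\big).
\]
Let $\Delta_i$ be the leading principal $i\times i$ minor of $P_t+\diag(\sigma)$, with $\Delta_0=1$. The Jacobian determinant of $T$ is $\Delta_m$. Moreover,
\[
\Delta_i=\sigma_i\Delta_{i-1}+R_i ,
\]
where $\Delta_{i-1}$ and $R_i$ are entire functions of $x,t,\sigma_1,\dots,\sigma_{i-1}$ only. For $v\in\C^m$ define entire functions $\sigma_i(x,t,v)$ recursively by
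\[
\sigma_i=\exp(v_i)-\exp(-v_1-\dots-v_{i-1})\,R_i(x,t,\sigma_1,\dots,\sigma_{i-1}).
\]
With this substitution, induction on $i$ gives
\begin{equation}\label{e.minors}
\Delta_i=\exp(v_1+\dots+v_i),\qquad 1\le i\le m .
\end{equation}
The matrix $\partial\sigma/\partial v$ is triangular with diagonal entries $\exp(v_i)$. Therefore the map
\[
\Psi(x,t,v)=T\big(x,t,\sigma(x,t,v)\big)
\]
has Jacobian determinant $\exp(2v_1+\dots+2v_m)$, and is locally biholomorphic on $\C^k$.

Let $\iota(x)=(x,f(x),0)$. At such a point $\Delta_i=(1+\sigma_1)\cdots(1+\sigma_i)$ by~\eqref{e.P}, while $\Delta_i=1$ by~\eqref{e.minors}. Hence $\sigma=0$ there, and $\Psi(\iota(x))=(x,0,0)$.
\end{proof}

For a locally biholomorphic map $\Psi:\C^k\to\C^k$ put
\[
W=\{(z,z')\in\C^k\times\C^k:\ z\ne z',\ \Psi(z)=\Psi(z')\}.
\]
This set is locally a graph over the first factor, so it is a complex manifold of dimension $k$, possibly empty. It is closed in $\C^k\times\C^k$, because local injectivity keeps it from accumulating on the diagonal.

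\begin{lem}\label{l.separate}
Let $\Psi:\C^k\to\C^k$ be locally biholomorphic, and injective on a closed complex submanifold $G\subset\C^k$. There is an entire map $D:\C^k\to\C^{k+1}$ such that $D^{-1}(0)=G$ and $D(z)\ne D(z')$ for all $(z,z')\in W$.
\end{lem}

\begin{proof}
Like every analytic subset of $\C^k$, the set $G$ is the zero set of an entire map $g=(g_1,\dots,g_r)$ with finitely many components. Let
\[
Q(z)=\big(g(z),\,g_1(z)z,\dots,g_r(z)z\big)\in\C^{r(k+1)} .
\]
Then $Q^{-1}(0)=G$, and $Q(z)=Q(z')$ implies that $z=z'$ or that both points lie in $G$. No pair in $W$ has both points in $G$. Let $M$ be the disjoint union of $W$ and $\C^k\setminus G$, a manifold of dimension $k$. Define $\widetilde Q$ on $M$ to be $Q(z)-Q(z')$ on $W$ and $Q(z)$ on $\C^k\setminus G$. This map has no zeros.

Let $\mathcal L$ be the space of linear maps $\C^{r(k+1)}\to\C^{k+1}$. The pairs $(L,y)\in\mathcal L\times M$ with $L\widetilde Q(y)=0$ form a complex manifold of dimension $\dim\mathcal L+k-(k+1)$. Its projection to $\mathcal L$ thus has measure zero. For $L$ outside this projection, $D=L\circ Q$ is as required.
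\end{proof}

Fatou--Bieberbach domains lying in narrow regions appear in the work of Rosay and Rudin~\cite{RoRu88}. The version below follows from the usual filtration argument for maps of H\'enon type.

\begin{lem}\label{l.narrow}
Let $N\ge2$, and write the points of $\C^N$ as $(\zeta,\lambda)\in\C^{N-1}\times\C$. There are biholomorphic maps $\psi_s:\C^N\to\Omega_s$, $s>0$, onto domains
\[
\Omega_s\subset\{|\zeta|<\max(2s,|\lambda|)\},
\]
such that each compact subset of $\C^N$ lies in $\Omega_s$ for all large $s$, and $\psi_s^{-1}$ tends to the identity uniformly on compact sets as $s\to\infty$.
\end{lem}

\begin{proof}
Consider the polynomial map
\[
F(\zeta,\lambda)=\Big(\zeta_1^2+\frac\lambda2,\ \zeta_2^2+\frac{\zeta_1}2,\ \dots,\ \zeta_{N-1}^2+\frac{\zeta_{N-2}}2,\ \frac{\zeta_{N-1}}2\Big).
\]
It is an automorphism, since $\zeta_{N-1},\dots,\zeta_1,\lambda$ can be recovered in this order from $F(\zeta,\lambda)$. It fixes the origin, and $F'(0)$ is one half of a permutation matrix. By~\cite[Appendix]{RoRu88}, the basin of an attracting fixed point of an automorphism of $\C^N$ is biholomorphic to $\C^N$. So there is a biholomorphic map $\psi$ from $\C^N$ onto the basin $\Omega$ of the origin. After precomposing with an affine map we have $\psi(0)=0$ and $\psi'(0)=I$.

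Suppose that $|\zeta|\ge\max(2,|\lambda|)$ and let $(\zeta',\lambda')=F(\zeta,\lambda)$. Then $|\zeta'|\ge|\zeta|^2-|\zeta|/2\ge|\zeta|$ and $|\lambda'|\le|\zeta|/2$. The set $\{|\zeta|\ge\max(2,|\lambda|)\}$ is therefore mapped into itself, and so it misses $\Omega$. The domains $\Omega_s=s\Omega$ and the maps $\psi_s(y)=s\psi(y/s)$ have the stated properties.
\end{proof}

\begin{lem}\label{l.growth}
For every nondecreasing function $\mu:[0,\infty)\to(0,\infty)$ there is an entire map $h:\C\to\C^2$ with $|h(\lambda)|\ge\mu(|\lambda|)$ for all $\lambda$.
\end{lem}

\begin{proof}
Cover $\C$ by $A_0=\{|\lambda|\le\frac32\}$ and the annuli $A_i=\{i+\frac12\le|\lambda|\le i+\frac32\}$, $i\ge1$. Let $u_0=\mu(2)+1$. For $i\ge1$ let $u_i(\lambda)=(\lambda/i)^{n_i}$, where the exponents are chosen successively so large that
\[
|u_i|\le2^{-i}\ \text{ on }\{|\lambda|\le i-\tfrac12\},\qquad
|u_i|\ge\mu(i+2)+1+\sum_{l<i}|u_l|\ \text{ on }A_i .
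\]
Let the two components of $h$ be the sum of the $u_i$ with $i$ even and the sum of those with $i$ odd. On $A_i$ we have $\sum_{l\ge i+2}|u_l|\le1$, so the component containing $u_i$ has modulus at least $\mu(i+2)\ge\mu(|\lambda|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fb}]
Let $k$, $\iota$ and $\Psi$ be as in Lemma~\ref{l.local}. The map $\Psi$ is injective on $G=\iota(U)$, so Lemma~\ref{l.separate} provides a map $D$. Since $N=2k+3$, we can write the points of $\C^N$ as
\[
(z,w,\lambda)\in\C^k\times\C^{k+2}\times\C .
\]
Put $J(x)=(\iota(x),0,0)$ for $x\in U$.

We first move $J$ to $e$ by an automorphism. Write $e=(e',e'')$ with values in $\C^k\times\C^{k+3}$. As $k+3\ge2q+1$, after a change that is arbitrarily small on $K$ we may assume that $e''$ is a proper embedding. By Cartan's extension theorem there are entire maps $A:\C^k\to\C^{k+3}$ and $B:\C^{k+3}\to\C^k$ with $A\circ\iota=e''$ and $B\circ e''=e'-\iota$. With $y=(w,\lambda)$, the formula
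\[
\alpha(z,y)=\big(z+B(y+A(z)),\ y+A(z)\big)
\]
defines an automorphism of $\C^N$, and $\alpha\circ J=e$.

Apply Lemma~\ref{l.narrow} with $\zeta=(z,w)$, and fix $s$ so large that
\begin{equation}\label{e.close}
J(K)\subset\Omega_s\qquad\text{and}\qquad\sup_K|\alpha\circ\psi_s^{-1}\circ J-e|<\varepsilon .
\end{equation}
Setting $\rho(r)=\max(2s,r)$, we have
\begin{equation}\label{e.narrow}
|z|<\rho(|\lambda|)\quad\text{and}\quad|w|<\rho(|\lambda|)\qquad\text{on }\Omega_s .
\end{equation}

For $r>0$ let $\delta(r)$ be the largest number in $[0,1]$ such that
\begin{enumerate}
\item[(a)] $|D(z)-D(z')|\ge\delta(r)$ whenever $(z,z')\in W$ and $|z|,|z'|\le r$;
\item[(b)] $|D(z)|\ge\delta(r)$ whenever $|z|\le r$ and $\Psi(z)\in(\C^q\setminus U)\times\{0\}$.
\end{enumerate}
Both conditions are imposed on compact sets, and the set in (b) is disjoint from $G$. Hence $\delta$ is positive, and it is clearly nonincreasing.

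For $a\in\C^2$ and $b\in\C^{k+1}$ let $a*b=(a_1b,0)+(0,a_2b)\in\C^{k+2}$. This is multiplication of polynomials written in terms of coefficients, so $a*b\ne0$ when $a\ne0$ and $b\ne0$. By compactness and bilinearity, $|a*b|\ge c|a||b|$ for some $c>0$. Apply Lemma~\ref{l.growth} to $\mu(r)=2\rho(r)/\big(c\,\delta(\rho(r))\big)$. The resulting map $h$ satisfies
\begin{equation}\label{e.apart}
|h(\lambda)*b|\ge2\rho(|\lambda|)\qquad\text{whenever}\quad|b|\ge\delta(\rho(|\lambda|)).
\end{equation}
Define
\[
\Theta(z,w,\lambda)=\big(\Psi(z),\ w+h(\lambda)*D(z),\ \lambda\big).
\]

We claim that $\Theta$ is injective on $\Omega_s$. Two points of $\Omega_s$ with the same image have the form $(z,w,\lambda)$ and $(z',w',\lambda)$, where
\[
\Psi(z)=\Psi(z')\qquad\text{and}\qquad w'-w=h(\lambda)*\big(D(z)-D(z')\big).
\]
If $z\ne z'$, then \eqref{e.narrow}, (a) and~\eqref{e.apart} give $|w'-w|\ge2\rho(|\lambda|)$, contrary to~\eqref{e.narrow}. So $z=z'$, and then $w=w'$.

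Next, suppose that a point $(z,w,\lambda)\in\Omega_s$ is mapped by $\Theta$ into $\C^q\setminus U$. Then $\lambda=0$, the point $\Psi(z)$ lies in $(\C^q\setminus U)\times\{0\}$, and $w=-h(0)*D(z)$. Now (b) and~\eqref{e.apart} give $|w|\ge2\rho(0)$, again contrary to~\eqref{e.narrow}. Thus $\Theta(\Omega_s)\cap\C^q\subset U$.

The map $\varphi=\Theta\circ\psi_s\circ\alpha^{-1}$ is therefore injective on $\C^N$, and $\varphi(\C^N)\cap\C^q\subset U$. Since $D$ vanishes on $G$, we have $\Theta(J(x))=x$ for all $x\in U$. It follows that $K\subset\varphi(\C^N)$ and that $\varphi^{-1}=\alpha\circ\psi_s^{-1}\circ J$ on $K$. In view of~\eqref{e.close}, the proof is complete.
\end{proof}

\section{An Oka--Weil theorem without convexity}\label{s.ow}

All holomorphic maps from a pseudoconvex open set $U\subset\C^q$ to $\C^N$ are limits of entire maps only when $U$ is Runge. The Oka principle extends the Oka--Weil theorem to many other targets, under the same assumption on $U$; see~\cite[Ch.~5]{Fo17}. We now construct a target for which the assumption can be dropped. The approximating maps also leave any given compact set outside $U$, which will give properness in the next section.

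\begin{thm}\label{t.ow}
For every $q\ge1$ there is a long $\C^{6q+7}$, denoted $Y_q$, with the following property. Let $U\subset\C^q$ be a pseudoconvex open set, and let $K\subset U$ and $C\subset Y_q$ be compact. Then every holomorphic map $U\to Y_q$ can be approximated uniformly on $K$ by injective holomorphic immersions $g:\C^q\to Y_q$ such that $g(\C^q\setminus U)\cap C=\varnothing$.
\end{thm}

The manifold is a direct limit, as in~\cite{Wo10,BTFo16}. Its transition maps solve a countable dense set of approximation problems one after another, in the manner familiar from Urysohn's construction of a universal metric space.

\begin{proof}[Proof of Theorem~\ref{t.ow}]
Let $N=6q+7$. Any sequence of injective holomorphic maps $\varphi_l:\C^N\to\C^N$, $l\ge1$, has a direct limit $Y$. This is a long $\C^N$ with open embeddings $\chi_l:\C^N\to Y$ whose images increase to $Y$, and $\chi_l=\chi_{l+1}\circ\varphi_l$. For $i\le l$ write $\varphi_{i,l}=\varphi_{l-1}\circ\dots\circ\varphi_i$, with $\varphi_{l,l}$ the identity. Then $\chi_i=\chi_l\circ\varphi_{i,l}$.

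Call a ball in $\C^q$ rational if its center and radius are rational. For a finite union $B$ of open rational balls, let $U_B$ be the interior of the intersection of all pseudoconvex open sets containing $B$. It contains $B$ and is pseudoconvex~\cite[\S2.5]{Ho90}. Choose a countable dense subset of $\OO(U_B,\C^N)$. Consider the quadruples $(B,L,e,i)$, where $L\subset B$ is a finite union of closed rational balls, $e$ belongs to the chosen dense set, and $i\ge1$ is an integer. There are countably many. Arrange them in a sequence $(\tau_l)_{l\ge1}$ in which each occurs infinitely often and the last entry of $\tau_l$ is at most $l$.

Suppose that $\varphi_1,\dots,\varphi_{l-1}$ have been chosen, and let $\tau_l=(B,L,e,i)$. Apply Theorem~\ref{t.fb} to the sets $L\subset U_B$ and the map $\varphi_{i,l}\circ e$. We obtain an injective map $\varphi_l$ with
\begin{equation}\label{e.slice}
L\subset\varphi_l(\C^N)\cap\C^q\subset U_B .
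\end{equation}
Since $\varphi_{i,l}$ is biholomorphic onto an open set, we can make the approximation so close that $\varphi_l^{-1}(L)\subset\varphi_{i,l}(\C^N)$ and
\begin{equation}\label{e.task}
\sup_L\big|\varphi_{i,l}^{-1}\circ\varphi_l^{-1}-e\big|<1/l .
\end{equation}
Let $Y_q$ be the direct limit of this sequence. The map $g_l=\chi_{l+1}|_{\C^q}$ is an injective holomorphic immersion of $\C^q$ into $Y_q$. By~\eqref{e.slice} and~\eqref{e.task},
\begin{equation}\label{e.gl}
g_l^{-1}\big(\chi_l(\C^N)\big)\subset U_B,\qquad g_l(L)\subset\chi_i(\C^N),\qquad\sup_L|\chi_i^{-1}\circ g_l-e|<1/l .
\end{equation}

Now let $U$, $K$ and $C$ be as in the statement, and let $f:U\to Y_q$ be holomorphic. Replacing $U$ by a relatively compact pseudoconvex neighborhood of $K$, we may assume that $f(U)\subset\chi_i(\C^N)$ for some $i$. Choose $L$ and $B$ as above with $K\subset L\subset B\subset U$. Then $U_B\subset U$, so we can choose $e$ in the dense set as close as we wish to $\chi_i^{-1}\circ f$ on $L$. There are arbitrarily large $l$ with $\tau_l=(B,L,e,i)$, and $C\subset\chi_l(\C^N)$ for all large $l$. By~\eqref{e.gl}, the corresponding maps $g_l$ have the required properties.
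\end{proof}

\begin{cor}\label{c.pair}
Let $S$ be a Stein manifold of dimension at most $n$, and let $Y=Y_{2n+1}$. Let $U\subset S$ be a Stein open subset, and let $K\subset U$ and $C\subset Y$ be compact. Then every holomorphic map $f:U\to Y$ can be approximated uniformly on $K$ by injective holomorphic immersions $g:S\to Y$ such that $g(S\setminus U)\cap C=\varnothing$.
\end{cor}

\begin{proof}
Realize $S$ as a closed submanifold of $\C^{2n+1}$. Then $U$ is a closed Stein submanifold of the open set $\C^{2n+1}\setminus(S\setminus U)$. By the theorems of Siu and Docquier--Grauert \cite[\S\S3.1, 3.3]{Fo17}, a Stein submanifold has arbitrarily small Stein neighborhoods that retract holomorphically onto it. So there are a pseudoconvex open set $U'\subset\C^{2n+1}$ with $U'\cap S=U$ and a holomorphic retraction $\pi:U'\to U$. Apply Theorem~\ref{t.ow} to $f\circ\pi$ and restrict to $S$.
\end{proof}

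\section{Embedding into a long $\C^N$}\label{s.embed}

\begin{definition}
A complex manifold is \textit{Stein-exhaustible} if each of its compact subsets has a Stein open neighborhood.
\end{definition}

Such a neighborhood can be taken relatively compact. Hence a manifold is Stein-exhaustible exactly when it is an increasing union of Stein open subsets.

Targets that contain all Stein manifolds of a given dimension are known in abundance: by Andrist, Forstneri\v c, Ritter and Wold~\cite{AFRW16}, any Stein manifold with the density property and of more than twice the dimension will do. A Stein target, however, has only Stein closed submanifolds. We use instead
\[
Z_n=Y_{2n+1}\times Y_{2n+1},
\]
which is a long $\C^N$ with $N=24n+26$.

\begin{thm}\label{t.embed}
For a complex manifold $X$ of dimension at most $n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is Stein-exhaustible.
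\item[(ii)] $X$ admits a proper holomorphic embedding into $Z_n$.
\item[(iii)] $X$ admits a proper holomorphic embedding into a long $\C^N$ for some $N$.
\end{enumerate}
If these hold and $U\subset X$ is any Stein open subset, then every holomorphic map $U\to Z_n$ can be approximated, uniformly on compact subsets of $U$, by proper holomorphic embeddings $X\to Z_n$.
\end{thm}

To obtain properness we cut $X$ into shells, and let the two factors of $Z_n$ control alternate shells. A similar division of labor among the components of a map is used in~\cite{Na60}.

\begin{proof}[Proof of Theorem~\ref{t.embed}]
(ii) $\Longrightarrow$ (iii) is trivial.

(iii) $\Longrightarrow$ (i). The intersection of $X$ with each copy of $\C^N$ in the exhaustion is a closed submanifold of $\C^N$, and so is Stein.

(i) $\Longrightarrow$ (ii). We prove the last assertion, which contains (ii). Write $Y=Y_{2n+1}$, and fix a complete Riemannian metric on $Y$. Choose compact sets $C_1\subset C_2\subset\cdots$ whose interiors cover $Y$. Let $f=(f_1,f_2):U\to Y\times Y$ be holomorphic, $K\subset U$ compact, and $\varepsilon>0$. Choose Stein open sets
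\[
K\subset X_0\Subset X_1\Subset X_2\Subset\cdots,\qquad\bigcup_iX_i=X .
\]
The sets $U\cap X_i$ are Stein. So for $i=1,2$, Corollary~\ref{c.pair} gives a holomorphic map $g_i:X_i\to Y$ with $\dist(g_i,f_i)<\varepsilon$ on $K$.

For $i=1,2,\dots$ we choose in turn an injective holomorphic immersion $g_{i+2}:X_{i+2}\to Y$ and a number $\eta_i>0$ such that:
\begin{enumerate}
\item[(a)] $\dist(g_{i+2},g_i)<2^{-i}\min(\varepsilon,\eta_1,\dots,\eta_{i-1})$ on $\overline X_{i-1}$;
\item[(b)] $g_{i+2}(X_{i+2}\setminus X_i)\cap C_i=\varnothing$;
\item[(c)] every holomorphic map $g:X_{i+2}\to Y$ with $\dist(g,g_{i+2})\le\eta_i$ on $\overline X_{i+1}$ is an injective immersion on $X_i$, and satisfies $g(\overline X_{i+1}\setminus X_i)\cap C_i=\varnothing$.
\end{enumerate}
A map with (a) and (b) is furnished by Corollary~\ref{c.pair}, applied to $g_i$ and the sets $\overline X_{i-1}\subset X_i\subset X_{i+2}$. Then (c) holds for small $\eta_i$. Indeed, by the Cauchy estimates $g$ is $\mathcal C^1$-close to $g_{i+2}$ near $\overline X_i$, and by (b) the compact sets $g_{i+2}(\overline X_{i+1}\setminus X_i)$ and $C_i$ are disjoint.

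By (a), the sequences $g_1,g_3,\dots$ and $g_2,g_4,\dots$ converge locally uniformly to holomorphic maps $F_1,F_2:X\to Y$, which are within $2\varepsilon$ of $f_1,f_2$ on $K$. If $\nu\in\{1,2\}$ has the same parity as $i$, then summing (a) over the indices $i+2,i+4,\dots$ gives $\dist(F_\nu,g_{i+2})\le\eta_i$ on $\overline X_{i+1}$. By (c), both $F_1$ and $F_2$ are injective immersions on $X$, and
\[
F_\nu(X_{i+1}\setminus X_i)\cap C_i=\varnothing\qquad\text{for }i\equiv\nu\pmod 2 .
\]
Let $F=(F_1,F_2)$. A point outside $X_i$ lies in $X_{l+1}\setminus X_l$ for some $l\ge i$, so one component of $F$ maps it outside $C_l\supset C_i$. Thus $F^{-1}(C_i\times C_i)\subset X_i$ for every $i\ge1$, and $F$ is a proper embedding.
\end{proof}

\noindent\textbf{Remark.} Every long $\C^N$ is an Oka manifold diffeomorphic to $\mathbb R^{2N}$ \cite[\S1]{BTFo16}. So one complex structure on $\mathbb R^{2N}$ contains all $n$-dimensional nonsingular counterexamples to the union problem as closed submanifolds. Among them are the uncountably many inequivalent long $\C^n$ of~\cite{BTFo16}. The value $N=24n+26$ is simply what the construction gives; we do not know whether $2n+1$ suffices.

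\section{$\MM$-manifolds}\label{s.mm}

In this section $X$ is connected and of positive dimension, and $\MM(X)$ is its field of meromorphic functions. We recall the definitions from~\cite{BoSh}.

\begin{definition}
The \textit{meromorphically convex hull} $\widehat K$ of a compact set $K\subset X$ consists of the points $x$ such that $|f(x)|\le\sup_K|f|$ for all $f\in\MM(X)$ that are holomorphic near $K\cup\{x\}$. The manifold $X$ is \textit{meromorphically convex} if all these hulls are compact. It is an \textit{$\MM$-manifold} if, in addition, any two points are separated by a member of $\MM(X)$ holomorphic near both, and members of $\MM(X)$ give local holomorphic coordinates at every point.
\end{definition}

A holomorphically convex manifold without compact analytic subsets of positive dimension is Stein, and hence embeds into Euclidean space. The following is the meromorphic counterpart.

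\begin{thm}\label{t.mm}
Let $X$ be a meromorphically convex manifold of dimension $n$, for instance an $\MM$-manifold. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has no compact analytic subsets of positive dimension.
\item[(ii)] $X$ is Stein-exhaustible.
\item[(iii)] $X$ admits a proper holomorphic embedding into $Z_n$.
\end{enumerate}
If these hold, then $X$ is an $\MM$-manifold, and every function holomorphic near a compact set $K=\widehat K$ is a uniform limit on $K$ of meromorphic functions on $X$ without poles on $K$.
\end{thm}

The Oka--Weil theorem for $\MM$-manifolds in~\cite[\S4]{BoSh} assumes that the meromorphic functions without poles on $K$ separate the points of $K$ and give local coordinates there. Under (i) this assumption is thus unnecessary. Theorem~\ref{t.mm} gives no embedding for $\MM$-manifolds that violate (i); these include compact nonprojective examples~\cite{BoSh26}.

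We need one lemma. Some care is required because a meromorphic polyhedron may accumulate at points of indeterminacy, and so need not map properly to a polydisc.

\begin{lem}\label{l.polyhedron}
Suppose that $X$ has no compact analytic subsets of positive dimension. Let $K\subset X$ be compact, and let $V\Subset X$ be an open set containing $\widehat K$. Then there are a closed complex hypersurface $H\subset X$, possibly empty, and a Stein open set $\Pi$ with $K\subset\Pi\subset V\setminus H$, which have the following property. If $S\supset V$ is a Stein open subset of $X$, then the meromorphic functions on $S$ with poles in $H$ are dense in $\OO(\Pi)$.
\end{lem}

\begin{proof}
The compact set $\partial V$ misses $\widehat K$. Hence there are $f_1,\dots,f_r\in\MM(X)$ and open sets $O_1,\dots,O_r$ covering $\partial V$, such that $f_i$ is holomorphic near $K\cup O_i$, with $|f_i|<1$ on $K$ and $|f_i|>1$ on $O_i$. Let $H$ be the union of their polar sets, and put
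\[
\Pi=\{x\in V\setminus H:\ |f_i(x)|<1\text{ for all }i\}.
\]

Let $\Gamma\subset X\times(\mathbb{CP}^1)^r$ be the graph of the meromorphic map $(f_1,\dots,f_r)$, that is, the closure of its graph over $X\setminus H$. It is an analytic set. Over $O_i$ its $i$th coordinate equals $f_i$. Therefore, with $\mathbb D$ the unit disc,
\[
\Gamma_0:=\Gamma\cap(V\times\mathbb D^r)=\Gamma\cap(\overline V\times\mathbb D^r),
\]
and the projection $\Gamma_0\to\mathbb D^r$ is proper. Its fibers are compact analytic subsets of $X$, so they are finite. A space that is finite over a Stein space is Stein, and so is the complement in a Stein space of an analytic set defined locally by one equation \cite[Ch.~V, \S1]{GrRe04}. Hence $\Gamma_0$ is Stein, and so is $\Pi\cong\Gamma_0\setminus(H\times\mathbb D^r)$.

Let $S\supset V$ be Stein. Then $S\setminus H$ is Stein, and $\Pi$ is a union of components of the set $\{x\in S\setminus H:|f_i(x)|<1\text{ for all }i\}$, because this set misses $\partial V$. Thus $\Pi$ is Runge in $S\setminus H$. Choose finitely many sections that generate $\OO(H)$ on $S$, and view them as meromorphic functions with poles in $H$. The maximum of their moduli tends to infinity at $H$. Together with a proper embedding of $S$, they embed $S\setminus H$ as a closed submanifold of a Euclidean space. Polynomials in the components of this embedding are meromorphic on $S$ and dense in $\OO(S\setminus H)$, hence in $\OO(\Pi)$.
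\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.mm}]
Lemma~\ref{l.polyhedron} shows that (i) implies (ii). The converse holds since compact analytic subsets of a Stein manifold are finite. By Theorem~\ref{t.embed}, (ii) and (iii) are equivalent.

Assume these conditions. Let $K_1\subset X$ be compact and let $V_1\Subset X$ be any open neighborhood of $\widehat K_1$. Choose compact sets $K_j$ and open sets $V_j\Subset X$, $j\ge2$, such that $\overline V_{j-1}$ lies in the interior of $K_j$, $\widehat K_j\subset V_j$, and $\bigcup_jK_j=X$. Let $H_j$ and $\Pi_j$ be given by Lemma~\ref{l.polyhedron} for $K_j$ and $V_j$. The sets $\Pi_j$ increase, so
\begin{equation}\label{e.disjoint}
H_j\cap\Pi_i=\varnothing\qquad\text{for }j\ge i .
\end{equation}

We claim that the members of $\MM(X)$ that are holomorphic on $\Pi_1$ are dense in $\OO(\Pi_1)$. As in~\cite[\S5]{BoSh} we approximate step by step along the exhaustion, but we measure the error in line bundles. Let $u_1\in\OO(\Pi_1)$, let $L_1\subset\Pi_1$ be compact, and let $\varepsilon>0$. Put $L_j=K_j$ for $j\ge2$. We construct effective divisors $E_1=0$ and $E_{j+1}=E_j+m_jH_j$, and sections $u_j\in H^0(\Pi_j,\OO(E_j))$, regarded as meromorphic functions. We fix a Hermitian metric $\|\cdot\|_j$ on $\OO(E_j)$ as soon as $E_j$ is chosen, taking the absolute value for $j=1$. By~\eqref{e.disjoint}, $\OO(E_j)=\OO(E_i)$ on $\Pi_i$ for $j\ge i$.

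Suppose that $u_j$ is given. By Cartan's Theorems A and B, $u_j=\sum_\nu a_\nu s_\nu$, a finite sum with $a_\nu\in\OO(\Pi_j)$ and $s_\nu\in H^0(\Pi_{j+1},\OO(E_j))$. Using Lemma~\ref{l.polyhedron}, approximate each $a_\nu$ by a function that is meromorphic on $\Pi_{j+2}$ with poles in $H_j$. On the relatively compact set $\Pi_{j+1}$ these poles have order at most some $m_j$. Substituting in the sum, we obtain $u_{j+1}\in H^0(\Pi_{j+1},\OO(E_{j+1}))$ with
\[
\sup_{L_i}\|u_{j+1}-u_j\|_i<2^{-j}\varepsilon\qquad\text{for }1\le i\le j .
\]
For each $i\ge2$, the sequence $u_j$ converges on the interior of $K_i$ to a holomorphic section of $\OO(E_i)$. These limits define a function $u\in\MM(X)$. It is holomorphic on $\Pi_1$ by~\eqref{e.disjoint}, and $|u-u_1|<\varepsilon$ on $L_1$. This proves the claim.

Take for $K_1$ a pair of points. Since $\Pi_1$ is Stein, the claim gives meromorphic functions on $X$ that separate these points and form local coordinates at them. So $X$ is an $\MM$-manifold. Finally, if $K=\widehat K$ and $u_1$ is holomorphic near $K$, apply the claim with $K_1=K$ and with $V_1$ inside the domain of $u_1$.
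\end{proof}

\begin{thebibliography}{AFRW16}

\bibitem[AFRW16]{AFRW16} R. Andrist, F. Forstneri\v c, T. Ritter and E. F. Wold, \emph{Proper holomorphic embeddings into Stein manifolds with the density property}, J. Anal. Math. \textbf{130} (2016), 135--150.

\bibitem[Bis61]{Bi61} E. Bishop, \emph{Mappings of partially analytic spaces}, Amer. J. Math. \textbf{83} (1961), 209--242.

\bibitem[BF16]{BTFo16} L. Boc Thaler and F. Forstneri\v c, \emph{A long $\C^2$ without holomorphic functions}, Anal. PDE \textbf{9} (2016), 2031--2050.

\bibitem[BS25]{BoSh} B. J. Boudreaux and R. Shafikov, \emph{Meromorphic convexity on complex manifolds}, arXiv:2510.27100.

\bibitem[BS26]{BoSh26} B. J. Boudreaux and R. Shafikov, \emph{Nonprojective $\MM$-manifolds}, arXiv:2609.36378.

\bibitem[For76]{Fo76} J. E. Forn\ae ss, \emph{An increasing sequence of Stein manifolds whose limit is not Stein}, Math. Ann. \textbf{223} (1976), 275--277.

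\bibitem[FS77]{FoSt77} J. E. Forn\ae ss and E. L. Stout, \emph{Polydiscs in complex manifolds}, Math. Ann. \textbf{227} (1977), 145--153.

\bibitem[For17]{Fo17} F. Forstneri\v c, \emph{Stein Manifolds and Holomorphic Mappings}, 2nd ed., Springer, Cham, 2017.

\bibitem[GR04]{GrRe04} H. Grauert and R. Remmert, \emph{Theory of Stein Spaces}, Classics in Mathematics, Springer, Berlin, 2004.

\bibitem[H\"or90]{Ho90} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem[HKR26]{HKR26} G. Huang, F. Kutzschebauch and F. Rong, \emph{Non-Runge Fatou--Bieberbach domains in Stein manifolds with the density property and non-tame families of Stein structures}, arXiv:2603.04903.

\bibitem[KO26]{KuOh26} Y. Kusakabe and T. Ohsawa, \emph{Holomorphic interpolation and the Levi problem}, arXiv:2611.10807.

\bibitem[Nar60]{Na60} R. Narasimhan, \emph{Imbedding of holomorphically complete complex spaces}, Amer. J. Math. \textbf{82} (1960), 917--934.

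\bibitem[RR88]{RoRu88} J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem[Wer59]{We59} J. Wermer, \emph{An example concerning polynomial convexity}, Math. Ann. \textbf{139} (1959), 147--150.

\bibitem[Wol08]{Wo08} E. F. Wold, \emph{A Fatou--Bieberbach domain in $\C^2$ which is not Runge}, Math. Ann. \textbf{340} (2008), 775--780.

\bibitem[Wol10]{Wo10} E. F. Wold, \emph{A long $\C^2$ which is not Stein}, Ark. Mat. \textbf{48} (2010), 207--210.

\end{thebibliography}
\end{document}
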